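\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bs}{\backslash}
\newcommand{\conj}{\mathrm{conj}}
\newcommand{\cusp}{\mathrm{cusp}}

\begin{document}

\title[Mixing and top degree Eisenstein cohomology]{Mixing, Stokes' theorem and the top degree Eisenstein cohomology of congruence subgroups of $SL_n/\Q$}
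\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F75; Secondary 11F70, 22E40}

\begin{abstract}
Let $\Gamma\subset SL_n(\Z)$ be a principal congruence subgroup of level greater than five. A theorem of Schwermer describes the part of its top degree cohomology which comes from parabolic subgroups with $r\geq1$ Levi blocks of size two and $n-2r$ blocks of size one. We give a short treatment in which the Eisenstein series are shown to be holomorphic by mixing, and their restrictions to the boundary are found by Stokes' theorem.

For $n\le 2r+1$ this proves the theorem as stated. For $n\geq 2r+2$ the theorem is false as stated, because the boundary values satisfy linear relations. We determine these relations and prove, for all $n$ and $r$, the non-vanishing assertion and the correct dimension formula for the space of regular Eisenstein classes.
\end{abstract}

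\maketitle

\section{Introduction}\label{intro}

\subsection{ }
Let $X$ be the symmetric space of $SL_n(\R)$, $n\geq3$, and let $\Gamma=\Gamma_n(m)$ be the principal congruence subgroup of level $m>5$. Its cohomological dimension is $\nu=n(n-1)/2$. Each proper parabolic $\Q$-subgroup $\sQ$, taken up to $\Gamma$-conjugacy, contributes a face $e'(Q)$ to the Borel--Serre compactification of $\Gamma\bs X$ \cite{BS}. Each associate class $\{\sP\}$ contributes a direct summand $H^\nu_{\{\sP\}}$ to $H^\nu(\Gamma\bs X,\C)$ \cite{F,FS}.

Suppose that the Levi subgroup of $\sP$ has $r\geq 1$ blocks of size two and $n-2r$ blocks of size one, and put
\[
\cC=\bigoplus_{\sQ\in\{\sP\}/\Gamma}H^\nu_{\cusp}(e'(Q),\C).
\]
To $\omega\in\cC$ one attaches an Eisenstein series $E(\omega,s)$ of differential forms, with the point of evaluation normalized to be $s=0$. Call $\omega$ \emph{regular} if $E(\omega,s)$ is holomorphic at $0$ and $E(\omega,0)$ is closed. The classes of these closed forms make up the space $\cE\subset H^\nu_{\{\sP\}}$ of regular Eisenstein classes. Let $\cE_Q\subset\cE$ be the part which comes from the single face $e'(Q)$.

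The main theorem of Schwermer's paper \cite[Theorems 1.2 and 5.6]{S} asserts that $H^\nu_{\{\sP\}}$ is non-zero and that
\begin{gather}
H^\nu_{\{\sP\}}=\bigoplus_{\sQ\in\{\sP\}/\Gamma}\cE_Q,\label{span}\\
\dim H^\nu_{\{\sP\}}=\binom{n-r}{r}\cdot\conj_\Gamma(\sP)\cdot\dim H^\nu_{\cusp}(e'(P),\C).\label{old}
\end{gather}
Here $\conj_\Gamma(\sP)$ is the number of $\Gamma$-orbits in the $SL_n(\Q)$-conjugacy class of $\sP$.

\subsection{ }
This statement needs a correction as soon as two blocks of size one can be adjacent. For $\ell\geq2$ let $\cT_\ell$ be the Tits building of $SL_\ell/\Q$, and put
\[
\tau_\ell=\frac{\dim\widetilde H_{\ell-2}(\Gamma_\ell(m)\bs\cT_\ell,\C)}{\text{number of chambers of }\Gamma_\ell(m)\bs\cT_\ell},\qquad \tau_0=\tau_1=1.
\]
For instance, $1-\tau_2$ is the reciprocal of the number of cusps of $\Gamma_2(m)$.

\begin{theorem}\label{main}
Let $n\geq3$, $1\le r\le n/2$ and $m>5$.
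\begin{enumerate}
\item The space $\cE$ is non-zero, it restricts injectively into $\cC$, and
\begin{equation}\label{new}
\dim\cE=\Bigl(\sum_{\substack{\ell_0,\dots,\ell_r\geq0\\ \ell_0+\dots+\ell_r=n-2r}}\tau_{\ell_0}\cdots\tau_{\ell_r}\Bigr)\cdot\conj_\Gamma(\sP)\cdot\dim H^\nu_{\cusp}(e'(P),\C).
\end{equation}
\item If $n\le 2r+1$, then every $\omega\in\cC$ is regular, and \eqref{span} and \eqref{old} hold.
\item If $n\geq2r+2$, then $\dim\cE$ is strictly smaller than the right hand side of \eqref{old}. Hence \eqref{span} and \eqref{old} cannot both hold.
\end{enumerate}
\end{theorem}

For $n=4$, $r=1$, $m=7$, formula \eqref{old} gives $3\,693\,600$, whereas $\cE$ and $H^\nu_{\{\sP\}}$ both have dimension $3\,591\,000$ (Example \ref{four}). In the range of (3) we prove the equality $\cE=H^\nu_{\{\sP\}}$ only for $n=4$.

The argument has three parts. Stokes' theorem gives relations which the boundary values of any class must satisfy (Section \ref{faces}). By mixing, the residue of a rank one Eisenstein series at the edge of convergence is the mean value of its datum (Section \ref{edge}). Cuspidality and the relations make all these mean values vanish, and Stokes' theorem then identifies the restrictions of the resulting classes (Section \ref{construct}).

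In the proof given in \cite[Section 5]{S}, the symbol $H^\nu_{\{\sP\}}$ stands for the span of the classes constructed there. With that meaning, our proof is complete at the end of Section \ref{construct}. Section \ref{summand} proves in addition that for $n\le2r+1$ this span is the whole automorphic summand. Earlier work is discussed in Section \ref{prior}.

\specialsection*{Notation and conventions}

We write $G=SL_n(\R)$, $K=SO(n)$ and $X=G/K$. Cohomology has complex coefficients. Let $\mathfrak H$ be the upper half plane and $Y=\Gamma_2(m)\bs\mathfrak H$. The genus $g_m$ of $Y$ is positive since $m>5$. The forms $f(z)dz$, with $f$ a cusp form of weight two for $\Gamma_2(m)$, and their complex conjugates span a space $\cH\cong H^1_{\cusp}(Y)$ of dimension $2g_m$. References to \cite{S} are to the arXiv version of March 2020.

\section{The faces and the relations between them}\label{faces}

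\subsection{Flags}
Parabolic $\Q$-subgroups are the stabilizers of flags
\[
F:\quad 0=V_0\subset V_1\subset\dots\subset V_k=\Q^n .
\]
The \emph{type} of $F$ is $(n_1,\dots,n_k)$, where $n_i=\dim V_i/V_{i-1}$. The group $SL_n(\Z)$ normalizes $\Gamma$ and is transitive on the flags of each type. Let $N_F$ and $A_F$ be the unipotent radical and a connected split component of the stabilizer of $F$ in $G$, and let $\Gamma_F$ be the stabilizer in $\Gamma$. Let $h_{F,i}(g)$ be the reciprocal of the covolume of $g^{-1}(V_i\cap\Z^n)$ in its real span, so that $h_{F,0}=h_{F,k}=1$. For $s\in\C^{k-1}$ put
\[
h_F^s=\prod_{i=1}^{k-1}h_{F,i}^{s_i},\qquad \delta_F=\prod_{i=1}^{k-1}h_{F,i}^{n_i+n_{i+1}}.
\]
Then $\delta_F$ transforms under $A_F$ by $2\rho_F$, the sum of the roots in $N_F$.

\subsection{Cohomology of a face}
The class $\{\sP\}$ corresponds to the set $\cF$ of flags whose type consists of $r$ twos and $n-2r$ ones. For $F\in\cF$ we have horospherical coordinates
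\[
X=N_F\times A_F\times\mathfrak H^r ,
\]
and the $h_{F,i}$ serve as coordinates on $A_F$. The face $e'(F)=\Gamma_F\bs(N_F\times\mathfrak H^r)$ can be placed at any height $a\in A_F$. Each of the resulting maps $e'(F)\to\Gamma\bs X$ induces the restriction map in cohomology.

The face is a bundle over $Y^r$ whose fibres are compact nilmanifolds of dimension $\nu-r$. They are oriented by a $\Gamma_F$-invariant Haar form $dn_F$, which we normalize to have mass one. Since $Y$ has the homotopy type of a graph, integration along the fibres gives $H^\nu(e'(F))\cong H^1(Y)^{\otimes r}$. The cuspidal part is represented by the closed forms
\[
\omega_F=\eta_F\wedge dn_F,\qquad \eta_F\in\cH^{\otimes r}.
\]
Thus $\cC$ is the space of $\Gamma$-equivariant families $\omega=(\omega_F)_{F\in\cF}$ of such forms on $X$. If $\sigma=\sigma_1\times\dots\times\sigma_r$ is a product of loops in $Y$, let $z_F(\sigma)$ be the pull-back of the bundle to $\sigma$. These cycles span $H_\nu(e'(F))$, and $\int_{z_F(\sigma)}\omega_F=\int_\sigma\eta_F$.

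We still have to fix the signs of the $dn_F$. The twos in a type divide the ones into $r+1$ runs, of lengths $\ell_0,\dots,\ell_r\geq0$. Let $F^\flat$ arise from $F$ by deleting every $V_i$ with $n_i=n_{i+1}=1$. The flags with a given type and a given $F^\flat$ are permuted transitively by $\prod_jSL_{\ell_j}(\Z)$. We choose the $dn_F$ equivariantly under this group and under $\Gamma$. This is possible because a triangular matrix in $SL_{\ell_j}(\Z)$ with diagonal entries $\epsilon_i=\pm1$ multiplies $dn_F$ by $\prod\epsilon_i^{n-1}=1$.

\subsection{The relations}
Suppose that $n_i=n_{i+1}=1$, and let $F'$ arise from a flag in $\cF$ by deleting $V_i$. The ways of reinserting $V_i$, taken modulo $\Gamma_{F'}$, are the cusps of a further copy of $Y$, attached to $V_{i+1}/V_{i-1}$. Let $F_1,\dots,F_e$ represent them. These flags share the same factor $\mathfrak H^r$.

\begin{definition}
A family $\omega\in\cC$ is \emph{balanced} if $\eta_{F_1}+\dots+\eta_{F_e}=0$ in every such situation.
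\end{definition}

Let $x_F,y_F$ be the usual coordinates on the additional half plane which put the cusp $F$ at infinity. By our choice of signs,
\begin{equation}\label{cuspcoord}
dn_F=m^{-1}dx_F\wedge dn_{F'},\qquad h_{F,i}^2=y_F\,h_{F,i-1}\,h_{F,i+1},
\end{equation}
where the Haar form $dn_{F'}$ does not depend on the cusp.

\begin{lemma}\label{necessary}
If a class in $H^\nu(\Gamma\bs X)$ restricts to $[\omega_F]$ on $e'(F)$ for all $F\in\cF$, then $\omega$ is balanced.
\end{lemma}

\begin{proof}
The face $e'(F')$ is a bundle over $Y^r\times Y$ with compact fibres. Let $Y_0\subset Y$ be the compact surface obtained by cutting off the cusps along horocycles. The pull-back of the bundle to $\sigma\times Y_0$ is a compact $(\nu+1)$-chain. By \eqref{cuspcoord} its boundary is $\pm\sum_jz_{F_j}(\sigma)$. Stokes' theorem gives $\int_\sigma\sum_j\eta_{F_j}=0$ for all $\sigma$, so $\sum_j\eta_{F_j}=0$.
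\end{proof}

\begin{lemma}\label{count}
The dimension of the space of balanced families is the right hand side of \eqref{new}. Moreover $0<\tau_\ell<1$ for $\ell\geq2$.
\end{lemma}

\begin{proof}
The stabilizer of $F\in\cF$ in $SL_n(\Z)$ has an image of order $2^{n-r-1}m^{\nu-r}|SL_2(\Z/m)|^r$ in $SL_n(\Z/m)$. So each type contains the same number $\conj_\Gamma(\sP)$ of $\Gamma$-orbits.

Fix a type and the $\Gamma$-orbit of $F^\flat$. The corresponding orbits of flags are the tuples of chambers of the complexes $\Gamma_{\ell_j}(m)\bs\cT_{\ell_j}$ with $\ell_j\geq2$. This part of $\cC$ is the space of $\cH^{\otimes r}$-valued functions on such tuples. A function is balanced exactly when it is a reduced cycle in each variable, so the balanced functions account for the fraction $\tau_{\ell_0}\cdots\tau_{\ell_r}$ of the dimension. Summing over $F^\flat$ and over the types gives the formula.

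A single chamber is not a reduced cycle, so $\tau_\ell<1$. The chambers of the standard apartment are distinct modulo $m$, so its image is a non-zero cycle and $\tau_\ell>0$.
\end{proof}

\section{Eisenstein series at the edge of convergence}\label{edge}

\subsection{The general theory}
In this section $n\geq2$ and the type $(n_1,\dots,n_k)$ are arbitrary. A \emph{datum} is a $\Gamma$-equivariant family $\phi=(\phi_F)$, indexed by the flags of this type, of cuspidal automorphic forms on $\Gamma_FN_FA_F\bs G$. These functions are bounded. Put
\[
E(\phi,s)=\sum_F\delta_F\,h_F^s\,\phi_F .
\]
If $F'$ is a coarser flag, let $E_{F'}(\phi,s)$ be the sum over those $F$ which refine $F'$. The usual spectral parameter $\lambda\in\C^k/\C(1,\dots,1)$ is given by
\[
\lambda_i-\lambda_{i+1}=s_i+\tfrac12(n_i+n_{i+1}),
\]
so that $s=0$ means $\lambda=\rho_F$. We use $s$ and $\lambda$ interchangeably. We need three standard facts due to Langlands \cite{L}; see \cite[II.1.5--7, IV.1, IV.4]{MW}.

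\smallskip
(L1) The series $E$ and $E_{F'}$ converge absolutely if all $\operatorname{Re}s_i>0$, and they continue meromorphically. The identity $E=\sum_{F'}E_{F'}$, with $F'$ of a fixed coarser type, persists for the continued $E_{F'}$ near $\lambda+\mu$, for any given $\lambda$ and all $\mu$ sufficiently deep in the positive chamber of $\mathfrak a_{F'}^*$. The convergence is locally uniform once the poles of the $E_{F'}$ are cleared.

\smallskip
(L2) The constant term of $E$ along any flag $F'$ is a sum of meromorphic terms, one for each way $w$ of distributing the $k$ blocks among the successive quotients of $F'$. The term for $w$ transforms under $A_{F'}$ by $\rho_{F'}+w\lambda$. If an order preserving distribution exists, its term is $E_{F'}$.

\smallskip
(L3) The singular set of $E$ is a locally finite union of hyperplanes $\lambda_i-\lambda_j=c$ with $i<j$. Each such $c$ is a pole, in the variable $\lambda_1-\lambda_2$, of a series of type $(n_i,n_j)$ for a principal congruence subgroup of $SL_{n_i+n_j}(\Z)$.

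\smallskip
The last statement expresses that $E$ is holomorphic where its constant terms are, and that intertwining operators factor into operators of rank one.

\subsection{The residue in rank one}
Let $k=2$. For the standard flag $F$ put $U=N_F\cdot(SL_{n_1}(\R)\times SL_{n_2}(\R))$ and
\[
\langle\phi_F\rangle=\int_K\int_{\Gamma_F\bs U}\phi_F(uo)\,du\,do .
\]
Represent the other $\Gamma$-orbits by flags $\gamma F$ with $\gamma\in SL_n(\Z)$, and define $\langle\phi_{\gamma F}\rangle$ by applying this formula to $\phi_{\gamma F}(\gamma\,\cdot\,)$.

\begin{lemma}\label{mixing}
For $k=2$ the series $E(\phi,s)$ has at most a simple pole at $s=0$. The residue is the constant $C\sum_{F\bmod\Gamma}\langle\phi_F\rangle$, where $C>0$ does not depend on $\phi$.
\end{lemma}

\begin{proof}
After translation by $SL_n(\Z)$ we may assume that $\phi$ is supported on the orbit of the standard flag $F$. Give $\Gamma\bs G$ volume one, and parametrize $A_F$ by $h_{F,1}(a_t)=e^t$. In the coordinates $ua_to$ the Haar measure is $C\delta_F(a_t)^{-1}du\,dt\,do$. For $f\in C_c(\Gamma\bs G)$ and $s>0$, unfolding gives
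\[
\int_{\Gamma\bs G}E(\phi,s)f=C\int_\R e^{st}J(t)\,dt,\qquad
J(t)=\int_K\int_{\Gamma_F\bs U}\phi_F(uo)f(ua_to)\,du\,do .
\]
The function $J$ is bounded. It vanishes for large $t$, because $h_{F,1}$ is bounded on the preimage of the support of $f$. It therefore suffices to show that $J(t)\to\langle\phi_F\rangle\int f$ as $t\to-\infty$. Indeed, then $s\int E(\phi,s)f\to C\langle\phi_F\rangle\int f$ as $s\downarrow0$, for every $f$.

Fix $o\in K$ and $\varepsilon>0$. Let $R=\overline N_FA_F$, where $\overline N_F$ is opposite to $N_F$. For $t\le0$ the map $v\mapsto a_t^{-1}va_t$ does not expand $R$. Since $f$ is uniformly continuous, there is a compact neighbourhood $\Omega$ of $1$ in $R$ such that
\[
|f(uva_to)-f(ua_to)|<\varepsilon\qquad(u\in U,\ v\in\Omega,\ t\le0).
\]
So inserting $v$, and averaging over $\Omega$ with the right Haar measure $dv$, changes the inner integral in $J(t)$ by $O(\varepsilon)$. Now $du\,dv$ is a Haar measure of $G$ on the open set $UR$. Hence the averaged integral folds up to
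\[
\int_{\Gamma\bs G}\Psi(x)f(xa_to)\,dx,
\]
where $\Psi\in L^1(\Gamma\bs G)$ does not depend on $t$ and $\int\Psi=\int\phi_F(uo)\,du$. By Moore's theorem \cite{M} the flow $a_t$ on $\Gamma\bs G$ is mixing, so this tends to $\int\Psi\cdot\int f$. (Mixing is the statement for $\Psi\in L^2$; it extends to $L^1$ since $f$ is bounded.) Let $\varepsilon\to0$ and integrate over $o$, using dominated convergence.
\end{proof}

\begin{corollary}\label{poles}
If $\lambda_i-\lambda_j=c$ is a singular hyperplane of $E(\phi,s)$, with $i<j$ and $c$ real, then $c<\frac12(n_i+n_j)$ or $n_i=n_j=c=1$.
\end{corollary}

\begin{proof}
By (L3) we may assume $k=2$. There is no pole for $s>0$. If one block has size at least two, all $\langle\phi_F\rangle$ vanish, since cusp forms are orthogonal to constants. Then there is no pole at $s=0$ either.
\end{proof}

\section{Construction of the classes -- the dimension formula}\label{construct}

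For $\omega\in\cC$ and $1\le j<k=n-r$ define
\[
E(\omega,s)=\sum_{F\in\cF}h_F^s\,\omega_F,\qquad
D_j(\omega,s)=\sum_{F\in\cF}h_F^s\;d\log h_{F,j}\wedge\omega_F .
\]
Lift the forms $\omega_F$ and $d\log h_{F,j}\wedge\omega_F$ to $G$ and express them in a left invariant frame. They are $N_F$-invariant and transform under $A_F$ by $2\rho_F$, so their coefficients have the shape $\delta_F\phi_F$ with $\phi$ a datum. Thus Section \ref{edge} applies, type by type. Up to the normalization of the heights, $E(\omega,s)$ is the series of \cite{S}, and $s=0$ is the point of evaluation used there. Since the $\omega_F$ are closed,
\begin{equation}\label{dE}
dE(\omega,s)=\sum_js_jD_j(\omega,s).
\end{equation}

\begin{proposition}\label{regular}
If $\omega$ is balanced, then $\omega$ is regular and $E(\omega,0)$ is harmonic.
\end{proposition}

\begin{proof}
We may assume that $\omega$ is supported on one type. By \eqref{dE}, regularity follows if $E$ and all $D_j$ are holomorphic at $0$. At $s=0$ we have
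\[
\lambda_i-\lambda_j=\tfrac12(n_i+n_j)+\sum_{i<l<j}n_l .
\]
So Corollary \ref{poles} leaves only the hyperplanes $s_i=0$ with $n_i=n_{i+1}=1$.

For such an $i$, sum first over $V_i$. By \eqref{cuspcoord}, the inner sums are combinations, with factors independent of $V_i$, of the $SL_2$-series
\[
\sum_{V_i}y_F^{s_i/2}\,\eta_F\wedge\theta_F,\qquad \theta_F=dx_F\quad\text{or}\quad\theta_F=dx_F\wedge dy_F/y_F .
\]
In either case the $\theta_F$ are $SL_2(\Z)$-translates of one form. By Lemma \ref{mixing} the residues at $s_i=0$ are therefore multiples of $\eta_{F_1}+\dots+\eta_{F_e}=0$. By (L1), $E$ and the $D_j$ are holomorphic at the points of $s_i=0$ where the other variables are large. Hence this hyperplane is not singular.

The horospherical factors of $X$ are orthogonal, and the volume form of the $N_F$-orbits is proportional to $\delta_F^{-1}dn_F$. So $*(h_F^s\omega_F)$ is a constant multiple of $\delta_Fh_F^s\,(*\eta_F)\wedge\bigwedge_jd\log h_{F,j}$, which is closed. Thus $E(\omega,s)$ is coclosed for all $s$.
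\end{proof}

\begin{proposition}\label{restrict}
If $\omega$ is regular, then $[E(\omega,0)]$ restricts to $[\omega_F]$ on $e'(F)$ for every $F\in\cF$.
\end{proposition}

\begin{proof}
Let $p(a,s)$ be the integral of $E(\omega,s)$ over the cycle $z_F(\sigma)$ placed at height $a\in A_F$. Integration over the fibres takes the constant term along $F$ and multiplies it by $\delta_F^{-1}$. So (L2) gives
\[
p(a,s)=a^s\int_\sigma\eta_F+\sum_wc_w(s)\,a^{w\lambda-\rho_F},
\]
with meromorphic $c_w$. Here $w$ runs over the non-identity permutations which carry one of the types to that of $F$. At $s=0$ both $\lambda$ and $\rho_F$ are strictly decreasing sequences, so no exponent $w\lambda-\rho_F$ vanishes.

Choose $b\in A_F$ such that $\xi_w(s)=b^{w\lambda-\rho_F}$ satisfies $\xi_w(0)\neq1$ for all $w$. If $T$ is translation by $b$ in the variable $a$, then
\[
\prod_w(T-\xi_w(s))\;p(a,s)=\prod_w(b^s-\xi_w(s))\;a^s\int_\sigma\eta_F .
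\]
Put $s=0$. By Stokes' theorem $p(a,0)$ does not depend on $a$, so $T$ acts as $1$. Hence $p(a,0)=\int_\sigma\eta_F$. The cycles $z_F(\sigma)$ span $H_\nu(e'(F))$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{regular} and \ref{restrict} and Lemma \ref{necessary}, a family is regular if and only if it is balanced. Moreover $\omega\mapsto[E(\omega,0)]$ is an isomorphism from the balanced families onto $\cE$, with restriction as its inverse. Lemma \ref{count} gives \eqref{new}. This number is positive since $\dim H^\nu_{\cusp}(e'(P))=(2g_m)^r$. This proves (1).

The sum in \eqref{new} has $\binom{n-r}{r}$ terms, each at most $1$. If $n-2r\geq2$, one of them is $\tau_{n-2r}<1$, which proves (3).

If $n-2r\le1$, there are no relations. Then $\cE\cong\cC$, so $\cE=\bigoplus\cE_Q$, and its dimension is the right hand side of \eqref{old}. This is (2) for the span of the regular classes. Proposition \ref{all} identifies that span with the automorphic summand.
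\end{proof}

\section{The automorphic summand -- the case $n\le2r+1$}\label{summand}

We show that derivatives and residues of Eisenstein series give no further classes.

\subsection{The Franke--Schwermer description}
Up to a common shift, the infinitesimal character of the trivial representation has coordinates $1,\dots,n$. Let $S$ be a partition of this set into $r$ pairs and $n-2r$ singletons. Number its parts $S_1,\dots,S_k$ once and for all so that their averages satisfy $\lambda^0_1\geq\dots\geq\lambda^0_k$. For a pair $S_i$ put $\kappa_i=\max S_i-\min S_i+1$.

Consider the data $\phi$ of type $(|S_1|,\dots,|S_k|)$ which, on the factor $SL_2(\R)$ belonging to a pair $S_i$, lie in the discrete series of weights $\pm\kappa_i$. Let $B_S$ be the $(\mathfrak g,K)$-module spanned by the derivatives of all orders at $\lambda^0$ of the families $(\delta_Fh_F^s\phi_F)_F$. There is a non-zero polynomial $q(\lambda)$ such that all $qE(\phi,\lambda)$ are holomorphic at $\lambda^0$. Applying the same derivatives to $qE(\phi,\lambda)$ defines a $(\mathfrak g,K)$-map $\Phi$ from $B_S$ onto a space $\cA_S$ of automorphic forms, which does not depend on $q$. By \cite[Theorem 18]{F} and \cite[1.3--1.4]{FS}, with the cuspidal supports grouped according to $S$,
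\[
H^\nu_{\{\sP\}}=\bigoplus_SH^\nu(\mathfrak g,K;\cA_S).
\]

Let $F'$ be a standard flag, with groups $N'$, $A'$ and half sum of roots $\rho'$. Let $L'$ be the product of the groups $SL_d(\R)$ on its quotients. For an $(\mathfrak l',K\cap L')$-module $M$ and $\mu\in\mathfrak a'^*$, form the unnormalized induced module
\[
\cI(M,\mu)=\operatorname{Ind}_{L'A'N'}^G\bigl(M\otimes a^{\mu+\rho'}\C[\log a]\bigr).
\]
The $\mathfrak a'$-cohomology of $a^\chi\C[\log a]$ is $\C$, in degree zero, if $\chi=0$, and it vanishes otherwise. So Shapiro's lemma and the Hochschild--Serre spectral sequence \cite[III.2--3]{BW} give
\begin{equation}\label{ss}
H^p\bigl(\mathfrak l',K\cap L';M\otimes H^j(\mathfrak n')_{-\mu-\rho'}\bigr)\ \Longrightarrow\ H^{p+j}\bigl(\mathfrak g,K;\cI(M,\mu)\bigr),
\end{equation}
where the subscript denotes a weight space of $A'$. The weight space for $-2\rho'$ in $\bigwedge\mathfrak n'^*$ is exactly the top exterior power.

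\subsection{The upper bound}

\begin{proposition}\label{all}
If $n\le2r+1$, then $H^\nu_{\{\sP\}}=\cE$.
\end{proposition}

\begin{proof}
We have $B_S=\cI(M,\lambda^0)$ for a standard flag $F\in\cF$ and a sum $M$ of discrete series of $SL_2(\R)^r$. These have cohomology, with finite-dimensional coefficients, only in degree $r$. Since $\dim N_F=\nu-r$, \eqref{ss} shows that $H^\nu(\mathfrak g,K;B_S)=0$ unless $\lambda^0=\rho_F$. That happens for exactly one $S$ of each type, namely the partition into consecutive intervals. Then all $\kappa_i=2$, and $H^\nu(\mathfrak g,K;B_S)$ is the part of $\cC$ of this type. Thus
\[
\sum_S\dim H^\nu(\mathfrak g,K;B_S)=\dim\cC=\dim\cE .
\]
It suffices to show that each $\Phi$ is surjective on $H^\nu$. We prove that $H^{\nu+1}(\mathfrak g,K;\ker\Phi)=0$.

\smallskip
\emph{Step 1: the kernel is induced.}
Cut $\{1,\dots,n\}$ into the shortest intervals which are unions of parts of $S$. Listed from the highest down, they define a coarser type of flags $F'$, and $\lambda^0$ restricts to $\rho'$ on $\mathfrak a'$. If $i<j$ and $S_i$, $S_j$ lie in different intervals, then $\lambda^0_i-\lambda^0_j\geq\frac12(n_i+n_j)$. There is at most one singleton. So by Corollary \ref{poles} we may take for $q$ a large power of $\prod(\lambda_i-\lambda_j-\lambda_i^0+\lambda_j^0)$, the product being over $i<j$ with $S_i$, $S_j$ in the same interval. This $q$ is invariant under translation by $\mathfrak a'^*$. By the same corollary, $qE$ is holomorphic at $\lambda^0+\mu$ for every $\mu$ in the closed positive chamber of $\mathfrak a'^*$.

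Define $\Phi'$ like $\Phi$, but with the family $(E_{F'})_{F'}$ in place of $E$. We claim that $\ker\Phi=\ker\Phi'$. In (L2), only the order preserving $w$ has $w\lambda^0=\rho'$ on $\mathfrak a'$: any other $w$ lowers the sum of the numbers assigned to some initial group of quotients. So $\Phi'(\beta)_{F'}$ is the component of generalized weight $2\rho'$ in the constant term of $\Phi(\beta)$, and $\ker\Phi\subset\ker\Phi'$.

Conversely let $\Phi'(\beta)=0$. Evaluate the derivatives which define $\Phi(\beta)$ at $\lambda^0+\mu$ instead of $\lambda^0$. The result is analytic in $\mu$ on the closed chamber. For $\mu$ deep in the chamber it equals $\sum_{F'}h_{F'}^\mu\Phi'(\beta)_{F'}=0$, by (L1). So it vanishes at $\mu=0$, which proves the claim.

The map $\Phi'$ is induced from the analogue of $\Phi$ for the group $L'$. Hence $\ker\Phi$ is a sum of copies of $\cI(M',\rho')$, where $M'$ is a submodule of the analogue of $B_S$ for $L'$. By \eqref{ss}, it remains to show that $M'$ has no non-zero cochains in degrees $p>\nu-\dim N'$.

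\smallskip
\emph{Step 2: counting weights.}
As a module for $K\cap L'$, $M'$ embeds in a sum of representations induced from characters $(\chi_i)\in\Z^r$ of $SO(2)^r$ with $|\chi_i|\geq\kappa_i$. Let $\mathfrak p'=\bigoplus_I\mathfrak p_I$ be the non-compact part of $\mathfrak l'$, decomposed according to the intervals $I$. By Frobenius reciprocity, a non-zero $p$-cochain forces such a character to occur in $\bigwedge^p\mathfrak p'$. By Hodge duality it then occurs in some $\bigotimes_I\bigwedge^{j_I}\mathfrak p_I$ with $\sum j_I=\dim\mathfrak p'-p$. Each weight of $\mathfrak p_I\subset\operatorname{Sym}^2\C^{|I|}$ has $\ell^1$-norm at most $2$. Therefore
\[
2j_I\geq\sum_{\text{pairs }S_i\subset I}\kappa_i .
\]

The right hand side counts the points of $I$, each as often as it lies in a segment $[\min S_i,\max S_i]$ of a pair. Let $|I|\geq2$. By the minimality of $I$, any two neighbouring points lie in a common segment. So every point is counted at least once. An interior point which belongs to a pair is counted at least twice, since its own segment contains only one of its neighbours. At most three points are not of this kind. So the sum is at least $2|I|-3$, and $j_I\geq|I|-1$; the latter also holds if $|I|=1$. As $\dim\mathfrak p_I=\binom{|I|}2+|I|-1$, we obtain
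\[
p\le\sum_I\binom{|I|}2=\nu-\dim N'.\qedhere
\]
\end{proof}

\begin{example}\label{four}
Let $n=4$ and $r=1$. We check that $H^6_{\{\sP\}}=\cE$ here as well. A partition $S$ is determined by its pair.

For the pairs $\{2,3\}$, $\{1,3\}$ and $\{2,4\}$, the two singletons lie in different intervals and differ by more than $1$, so both steps apply unchanged. For $\{1,4\}$ there is a single interval, and Step 1 is vacuous. The weights $\pm2$ each occur once in $\mathfrak p'$, so a weight of absolute value at least $\kappa=4$ still requires $j_I\geq3$. These four partitions therefore contribute at most the dimension of the part of $\cC$ of type $(1,2,1)$.

For the pairs $\{1,2\}$ and $\{3,4\}$, apply Step 1 with the intervals $\{3,4\}$ and $\{1,2\}$. It identifies $\cA_S$ with the image of $\Phi'$. By \eqref{ss}, $H^6(\mathfrak g,K;\cA_S)$ is then a sum of copies of $H^1_{\cusp}(Y)\otimes H^1_{\mathrm{Eis}}(Y)$, one for each orbit of flags of type $(2,2)$. If $Y$ has $e$ cusps, then $\dim H^1_{\mathrm{Eis}}(Y)=e-1$. So we obtain exactly the dimensions of the balanced families of types $(1,1,2)$ and $(2,1,1)$. Hence $H^6_{\{\sP\}}=\cE$.

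For $m=7$ we have $g_m=3$, $e=24$ and $\conj_\Gamma(\sP)=(7^3-1)(7^4-1)/4=205\,200$. Thus
\[
\dim H^6_{\{\sP\}}=\Bigl(1+2\cdot\frac{23}{24}\Bigr)\cdot205\,200\cdot6=3\,591\,000,
\]
while \eqref{old} gives $3\cdot205\,200\cdot6=3\,693\,600$.
\end{example}

\section{Comparison with earlier work}\label{prior}

\subsection{The original proof}
In \cite{S}, holomorphy is deduced from Wallach's criterion for the unitarity of Langlands quotients. Closedness is taken from the general construction of \cite[4.11]{S83}, and the restrictions are treated by comparing Kostant weights in the constant terms. Here these steps are replaced by Lemma \ref{mixing}, the identity \eqref{dE}, and the fact that a period does not depend on the height. Wallach's criterion also rests on the decay of matrix coefficients, so Lemma \ref{mixing} uses the same phenomenon directly.

The discrepancy arises in \cite[Theorem 5.1]{S}, where a pole is taken to make the Langlands quotient unitary. If the parabolic subgroup is not maximal, a residue along a single hyperplane need not be square integrable. Such a pole does occur for a single face with $n_i=n_{i+1}=1$. The inner sum in $D_i$ then contains the classical series $\sum y^{1+s_i/2}$, whose pole cancels the factor $s_i$ in \eqref{dE}. Hecke's Eisenstein series of weight two for a single cusp fails to be holomorphic in $z$ for the same reason.

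\subsection{Sources of the ideas}
The construction of cohomology classes by Eisenstein series, and the special role of the top degree in rank one, go back to Harder \cite{H}. The thickening argument in Lemma \ref{mixing} is due to Margulis; see Eskin and McMullen \cite{EM}. The link between the residue at the edge of convergence and the equidistribution of horocycles appears in Zagier \cite{Z} and Sarnak \cite{Sa}.

Deng \cite{D}, working at level one, also groups the inducing factors into blocks and uses constant terms to identify an automorphic summand with an induced module. Step 1 of Proposition \ref{all} is an argument of that kind. Step 2 is an elementary instance of the vanishing of cohomology below the real rank \cite[Chapter V]{BW}.

\subsection{The Steinberg module}
For a prime level $m$, Miller, Patzt and Putman \cite[Section 1]{MPP} give a recursion for the numerator $t_\ell$ of $\tau_\ell$, which makes \eqref{new} explicit. By combinatorial methods they also prove
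\[
\dim H^\nu(\Gamma\bs X)\geq t_n+(m-1)\,g_m\,|\mathrm{Gr}_2(\mathbb F_m^n)|\,t_{n-2}.
\]
There are $\frac12(m-1)|\mathrm{Gr}_2(\mathbb F_m^n)|$ orbits of planes in $\Q^n$. So their second summand equals the term of \eqref{new} with $r=1$ and $(\ell_0,\ell_1)=(0,n-2)$, including the factor $\tau_{n-2}$ which is absent from \eqref{old}.

\end{document}
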